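# Dominant Hierarchies of the Hofstadter Butterfly

Claude

*Autonomous unpublished manuscript*

**Abstract.** The miniature butterflies at the center of the Hofstadter spectrum can be nested by infinitely many self-similar rules. From a numerical comparison of three of them, Satija proposed that the hierarchy of the diamond mean $2+\sqrt3$ is dominant, meaning that it shrinks most slowly, and that this also holds in graphene. We decide the question for all central hierarchies on both lattices. On the square lattice the diamond hierarchy is dominant in flux but not in energy. The least energy ratio is $2+\sqrt5+\sqrt{11+5\sqrt5}=8.945\ldots$, attained only by a pentagonal hierarchy. The diamond comes second with $9.815\ldots$. In graphene the silver mean dominates in both flux and energy. The proof rests on a sharp inequality between the energy and flux ratios.

## I. INTRODUCTION

The spectrum of a lattice electron, drawn against the magnetic flux $\phi$ per cell, is the Hofstadter butterfly [1]. Along the line $E=0$ it contains smaller butterflies lying over Farey intervals. Repeating one choice of a butterfly inside a butterfly produces a hierarchy. It has three scaling ratios: $R_\phi$ for the flux interval, $R_\sigma$ for the Chern number and $R_E$ for the energy interval.

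Satija [2] found $R_\sigma=2+\sqrt3$ and $R_\phi=R_\sigma^2$ for the diamond hierarchy. She estimated $R_E\approx10$, against $14$ and $38$ for golden and silver hierarchies. She concluded that the diamond hierarchy is dominant, also in graphene, and asked why. A later estimate was $R_E\approx9.87$ [3].

Satija and Wilkinson [4] obtained the flux and Chern ratios of general nestings. The energy ratio is harder, since it depends on the Hamiltonian. Koch and Kocić [5] conjectured an algebraic value $14.01\ldots$ for the golden mean, and observed the product of roots that appears in Eq. (4) below. Krasovsky [6] proved power-law bounds for the central band, and Rhim and Park [7] described its self-similarity in graphene. These works do not determine which hierarchy has the least $R_E$.

We take up three questions. (1) How small can $R_E$ be for a given $R_\phi$? (2) Which central hierarchy has the least $R_E$? (3) Does the answer depend on the lattice?

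Our tool is a recursion for the central band built from Shintani's double sine function [8]. Its contour integrals are state integrals, whose factorization at rational points was found by Garoufalidis and Kashaev [9]. Computing the trace of such a recursion at a quadratic fixed point by residues is due to Garoufalidis, Radchenko and Wheeler [10]. Up to normalization, our honeycomb trace for hierarchies without flips corresponds to their figure-eight knot example. We derive all the formulas needed here, including those for the square lattice and for flips.

### A. Summary of the main results

- Every central hierarchy obeys the sharp inequality (5). On the square lattice without flips it reads $R_E+R_\sigma/R_E\ge3R_\sigma-1$, with equality for the diamond hierarchy.
- On the square lattice the diamond hierarchy has the least $R_\phi$ and $R_\sigma$. It has the least $R_E$ among hierarchies without flips.
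- A pentagonal hierarchy, converging to $\phi=\cos(2\pi/5)$, has a smaller $R_E$ and is the unique minimizer. Like the golden hierarchy of [2], it flips at each generation.
- In graphene the silver hierarchy is dominant and the golden hierarchy is second. Dominance therefore depends on the lattice.

## II. MODEL SYSTEMS AND CENTRAL BANDS

Let $U,V$ be magnetic translations with $UV=e^{2\pi i\phi}VU$. The square and honeycomb Hamiltonians are
$$H=U+U^*+V+V^*,\qquad H=\begin{pmatrix}0&K\\K^*&0\end{pmatrix},\quad K=1+U+V .$$
At $\phi=p/q$ in lowest terms, $U$ and $V$ are $q\times q$ clock and shift matrices times Bloch phases. The spectra are even and $1$-periodic in $\phi$.

On the square lattice with $q$ odd, $\Delta E(\phi)$ denotes the width of the central band. On the honeycomb lattice it denotes the joint width of the two bands meeting at $E=0$.

We treat the lattices together, with $r(x)=4\sin^2\pi x$ and the following notation.

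| lattice | $\kappa$ | $\beta=\kappa\phi$ | $\rho(x)$ | $\chi(x)$ | $O\subset\mathbb R/\mathbb Z$ |
|---|---|---|---|---|---|
| square | 2 | $2\phi$ | $r(x+\phi)/r(x)$ | $\cot\pi x$ | $qx\equiv\frac12$ |
| honeycomb | 1 | $\phi$ | $r(x)$ | $\sin2\pi x$ | $qx\equiv\pm\frac16$ |

On the honeycomb lattice, $O$ consists of two $\beta$-orbits $O_\pm$. On the square lattice it is one orbit if $q$ is odd. If $q$ is even, it splits into $O_\pm=\{qx/2\equiv\pm\frac14\}$.

A *mode* is a positive function $\mu$ on $O$ such that
$$\mu(x-\beta)=\rho(x)\mu(x)\tag{1}$$
and
$$\begin{aligned}\mu(x)\,\mu(x+\phi)\,r(x+2\phi)&=4&&\text{(square)},\\ \mu(x)\,\mu(-\phi-x)&=1&&\text{(honeycomb)}.\end{aligned}\tag{2}$$
On the square lattice (2) implies (1), and the mode is unique for odd $q$. Modes exist in all cases because $\prod_{j=0}^{n-1}r(x+j/n)=r(nx)$. We write $\mu[\psi]=\sum_O\psi\mu$, and $\mu_\pm[\psi]$ for the sums over $O_\pm$.

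**[C1]** *On the square lattice with $q$ odd,*
$$8\le\mu[1]\,\Delta E\le8e,\qquad\mu[1]\ge q .$$
*On the honeycomb lattice,*
$$36\le\mu_+[1]\mu_-[1]\,\Delta E^2\le36e,\qquad\mu_+[1]\mu_-[1]\ge q^2 .$$

*Proof of C1, square lattice.* Put $s=(q-1)/2$. The Chambers polynomial $\mathcal P(E)$ satisfies $8\le|\mathcal P'(0)|\,\Delta E\le8e$ (see [11] and [6, Secs. 2–3]). By [6, Sec. 3],
$$|\mathcal P'(0)|=\sum_{k=0}^s\prod_{j=1}^sr\big((j+k)\beta\big).$$
The products with $s<k<q$ vanish. Hence this is the sum of $\prod_{j=0}^{s-1}r(x-j\beta)$ over $x\in\frac1q\mathbb Z/\mathbb Z$. That trigonometric polynomial has degree less than $q$, so its sum over $O$ is the same. It satisfies (2) on $O$, so it is the mode. Finally, $\mu(x)\mu(x+\phi)\ge1$ gives $\mu[1]\ge q$.

*Honeycomb lattice.* For $j\ge1$, the coefficient of $z^j$ in $\det(K^*K-z)$ has degree less than $q$ and period $2\pi/q$ in each Bloch angle. It is therefore constant, and
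$$\det(K^*K-z)=|\det K|^2-\Pi(z),\qquad\Pi(0)=0,$$
with $\Pi$ independent of the Bloch phases. Here $|\det K|^2$ sweeps $[0,9]$.

Choose phases for which $U$ has eigenvalues $-e^{2\pi ix}$, $x\in O_+$, and $\det K=0$. Then $\Pi'(0)$ is the sum of the squared moduli of the cofactors of the cyclic bidiagonal matrix $K$. These are
$$\prod_{j=0}^{n-1}r(x-j\phi)=\frac{\mu(x-n\phi)}{\mu(x)},\qquad x\in O_+,\quad0\le n<q.$$
By (2), $\Pi'(0)=\mu_+[1]\mu_-[1]$. This is at least $q^2$ by Cauchy–Schwarz.

The rest follows Last's argument [11]. Write $\Pi(z)=\Pi'(0)\,z\prod_j(1-z/z_j)$, where $z_j>0$ are the nonzero eigenvalues of $K^*K$ at the chosen phases. As the phases vary, the lowest eigenvalue sweeps $[0,z_*]$, where $z_*=\Delta E^2/4$ is the first solution of $\Pi=9$. By continuity $z_*<z_j$ for all $j$. Also $\Pi'(z_*)\ge0$, which says $\sum_jz_*/(z_j-z_*)\le1$. Hence $e^{-1}\le\prod_j(1-z_*/z_j)\le1$, and the claim follows. ∎

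## III. BUTTERFLY HIERARCHIES AND THEIR SCALING RATIOS

A central butterfly is specified by its boundaries, two Farey neighbors $\phi_1=p_1/q_1$ and $\phi_2=p_2/q_2$. On the square lattice $q_1$ and $q_2$ are odd, so that the center has an even denominator.

A *rule* is a $2\times2$ matrix $N$ of positive integers with $D=\det N=\pm1$. On the square lattice its row sums must be odd. It generates a hierarchy by
$$p_i(l+1)=\sum_jN_{ij}\,p_j(l),\qquad q_i(l+1)=\sum_jN_{ij}\,q_j(l).\tag{3}$$
Positivity is the requirement of [2] that a butterfly share no boundary with its parent. When $D=-1$ the left and right boundaries are exchanged at each step, which we call a *flip*. We identify rules that differ by interchanging the labels 1 and 2.

Let $\zeta>1$ be the larger eigenvalue of $N$. The denominators grow by the factor $\zeta$, so $R_\phi=\zeta^2$. On the square lattice the Chern number is $(q_1+q_2)/2$, so $R_\sigma=\zeta$ [2,4].

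As in [2], the height of a butterfly is measured by its boundary bands. We define
$$R_E=\lim_{l\to\infty}\Delta E\big(\phi_i(l)\big)^{-1/l}.$$
If the ratio of successive heights converges, its limit is this number.

**[T1] Dominance.** *The hierarchies with the least energy ratios are those in Table I. In particular, the pentagonal rule is the unique minimizer of $R_E$ on the square lattice, and the silver rule is the unique minimizer on the honeycomb lattice.*

| lattice | rule | $N$ | $\zeta$ | $R_E$ |
|---|---|---|---|---|
| square | pentagonal | $\left(\begin{smallmatrix}2&1\\5&2\end{smallmatrix}\right)$ | $2+\sqrt5$ | $2+\sqrt5+\sqrt{11+5\sqrt5}=8.945\ldots$ |
| square | diamond | $\left(\begin{smallmatrix}2&1\\3&2\end{smallmatrix}\right)$ | $2+\sqrt3$ | $\frac12\big(5+3\sqrt3+\sqrt{44+26\sqrt3}\big)=9.815\ldots$ |
| square | golden | $\left(\begin{smallmatrix}3&2\\2&1\end{smallmatrix}\right)$ | $2+\sqrt5$ | $>10.4$ |
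| square | all others | | $\ge3+2\sqrt2$ | $>14$ |
| honeycomb | silver | $\left(\begin{smallmatrix}1&1\\2&1\end{smallmatrix}\right)$ | $1+\sqrt2$ | $\frac12\big(1+\sqrt2+\sqrt{7+6\sqrt2}\big)=3.174\ldots$ |
| honeycomb | golden | $\left(\begin{smallmatrix}2&1\\1&1\end{smallmatrix}\right)$ | $\frac{3+\sqrt5}2$ | $\frac12\big(2+\sqrt5+\sqrt{3+2\sqrt5}\big)=3.484\ldots$ |
| honeycomb | all others | | $\ge\frac{3+\sqrt{13}}2$ | $>4$ |

*Table I. Ranking of the central hierarchies.*

Starting from $(0/1,1/1)$, the pentagonal rule gives the intervals $[2/7,1/3]$, $[4/13,9/29],\ldots$, which converge to $(\sqrt5-1)/4$. Its Chern numbers are $1,5,21,89,\ldots$

**[T2] Sharp inequality.** *The limit $R_E$ exists and depends only on $N$ and the lattice. Put $n=\operatorname{tr}N-1-D$. Then $R_E$ is the larger root of*
$$R^2-tR+D\zeta=0,\qquad t=\frac{\kappa\zeta+u_1+\dots+u_{n-\kappa}}{1-D/\zeta},\tag{4}$$
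*where the $u_j$ are positive numbers with product $1$, given in Sec. V. Consequently*
$$R_E+\frac{D\zeta}{R_E}\ \ge\ (\zeta-1)\Big(1+\frac{\kappa\zeta}{\zeta-D}\Big),\tag{5}$$
*with equality exactly when every $u_j$ equals $1$.*

## IV. RECURSION RELATIONS FOR THE CENTRAL BAND

Let $g=\left(\begin{smallmatrix}a&b/\kappa\\\kappa c&d\end{smallmatrix}\right)$ be an integer matrix of determinant $D=\pm1$, with $c$ a positive integer. It maps a flux $\phi'$ to $\phi=g\phi'$, and primes will mark quantities at $\phi'$. Thus
$$\beta=\frac{a\beta'+b}{c\beta'+d}.$$
In this section $\zeta$ denotes $c\beta'+d$, which equals $q/q'$ at rational flux. We assume $\zeta>1$. Let $\mathcal V$ be the span of the functions $1$ and $\chi$.

**[C2]** *Near any irrational flux with $\zeta>1$ there is a continuous family of linear maps $W=W_g(\phi')$ on $\mathcal V$ with the following property. For rational $\phi'$, each mode $\mu'$ determines a mode $\mu$ such that, for $\psi\in\mathcal V$,*
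$$\mu[\psi]=\mu'[W\psi],\qquad\mu_{\pm D}[\psi]=\mu'_\pm[W\psi].\tag{6}$$
*The second relation applies whenever $O$ has two orbits.*

**[C3]** *On the honeycomb lattice $\det W=D\zeta$. On the square lattice $\det W=D\zeta\sin^2\pi\phi'/\sin^2\pi\phi$.*

### A. Lifting a mode

Let $P=(y,m)$ range over the group $\mathbb C\times\mathbb Z/c$. Define two homomorphisms to $\mathbb C/\mathbb Z$,
$$x(P)=\frac{Dy/\zeta+am}c,\qquad w(P)=\frac{y+m}c .$$
Put $A=(1,-1)$ and $B=(\zeta,-d)$. Then
$$\ker w=\mathbb ZA,\qquad\ker x=\mathbb ZB,\qquad x(A)=-\beta,\qquad w(B)=\beta'.$$
At rational flux the displayed representatives satisfy $qx-Dq'w=\kappa pm$. So $x\in O$ exactly when $w\in O'$, and $O'_\pm$ corresponds to $O_{\pm D}$.

Let $S$ be the double sine function with periods $1$ and $\zeta$ (see the Appendix). Define
$$f(P)=\prod_{\substack{0\le j,k<c\\j+dk\equiv m\ (\mathrm{mod}\ c)}}S\Big(\frac{y+j+k\zeta}c\Big)^{-2}.$$
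Translation by $A$ or $B$ shifts the argument of one factor by a period and permutes the others. Together with the substitution $(j,k)\mapsto(c-1-j,c-1-k)$, Eq. (A1) then gives
$$f(P+A)=r(x)f(P),\quad f(P+B)=r(w)f(P),\quad f(P)f(A+B-P)=1.\tag{7}$$

The zeros and poles of $f$ lie in $\mathbb ZA+\mathbb ZB$. The poles have $y\le0$ and the zeros have $y\ge1+\zeta$. The pole at $0$ is double, and $f$ is positive at all other real points that are not zeros or poles.

Letting $P\to0$ in (7) gives $f(B)/f(A)=\zeta^2$ and $f(A)f(B)=1$. Hence
$$f(B)=1/f(A)=\zeta.\tag{8}$$

On the honeycomb lattice put $F=f$. On the square lattice $d$ is odd and $b$ is even, and we put
$$\eta=\Big(\frac{\zeta-1}2,\frac{1-d}2\Big),\qquad F(P)=\frac{f(P+\eta)}{f(P)}.$$
Here $2\eta=B-A$, $x(\eta)=\phi$ and $w(\eta)=\phi'$. In both cases
$$F(P+A)=\rho(x)F(P),\qquad F(P+B)=\rho'(w)F(P).\tag{9}$$

Given a mode $\mu'$, define
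$$\mu\big(x(P)\big)=F(P)\,\mu'\big(w(P)-\beta'\big),\qquad w(P)\in O'.\tag{10}$$
The right side is finite and positive, since $q'w\equiv0$ on $\mathbb ZA+\mathbb ZB$. By (9) and (1) it is invariant under $B$, so $\mu$ is well defined. It satisfies (1) by (9).

On the honeycomb lattice, (2) follows from the last identity in (7). On the square lattice,
$$\mu(x)\mu(x+\phi)=\frac{f(P+B-A)}{f(P)}\cdot\frac4{r(w)}=\frac4{r(x+\beta)} .$$
So $\mu$ is a mode in both cases.

### B. The recursion matrix

*Proof of C2.* Put $\theta=\kappa-1$ and
$$J(w,v)=\cot\pi(w-v)-\theta\cot\pi w,$$
$$L(w,v)=\rho'(w)J(w+\beta',v+\beta')-\rho'(v)J(w,v).$$
On the honeycomb lattice, $L=2\sin2\pi w+2\sin2\pi v$. On the square lattice,
$$L=[\rho'(w)-\rho'(v)]\,\frac{1+\chi(w)^2}{\chi(v)-\chi(w)}+\rho'(w)\,[\chi(w)-\chi(w+\beta')],$$
and $\rho'=(\cos\pi\phi'+\chi\sin\pi\phi')^2$. In both cases $L(w,\cdot)\in\mathcal V$.

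Let $\Gamma$ consist of the upward contours $y=y_0-|\tau|+i\tau$, $\tau\in\mathbb R$, one in each of the $c$ sheets. The vertex $y_0$ is small and generic. It is positive on the honeycomb lattice and negative on the square lattice. Define
$$W\psi(v)=\theta\!\!\sum_{1\le j<y_0+\zeta}\!\!\psi(-j\beta)F(jA)+\frac1{2ic}\int_\Gamma\psi(x)F(P)L(w,v)\,dy.\tag{11}$$

By (A2), on $\Gamma$ and between its real translates,
$$|f(P)|\asymp\exp\Big[\frac{2\pi|\tau|}{c\zeta}\Big(\operatorname{Re}y-\frac{1+\zeta}2\Big)\Big]\qquad(|\tau|\to\infty).$$
On the honeycomb lattice $F$ therefore has Gaussian decay. On the square lattice $|F|\asymp e^{\pi(1-1/\zeta)|\tau|/c}$, while $J$ and $L$ are $O(e^{-2\pi|\tau|/c})$ and $\psi$ is bounded. Thus (11) converges and is continuous in $\phi'$.

Now let $\phi'$ be rational and put $h=\psi(x)F$. This function is holomorphic between $\Gamma$ and $\Gamma+B$. Indeed, on the square lattice $F$ is holomorphic for $-(\zeta-1)/2<\operatorname{Re}y<1+\zeta$. The only pole of $\psi(x)$ in the region is $P=0$, where $F$ has a double zero, so $h(0)=0$.

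For $v\in O'$, apply the residue theorem to $hJ(w,v+\beta')$ in this region. A slight move of the vertex, which does not change $W$, keeps the poles off the contours. Using (9), we get
$$\sum_{w(P)=v+\beta'}\!\!h(P)-\theta\!\!\sum_{w(P)=0}\!\!h(P)=\frac1{2ic}\int_\Gamma h\,\big[\rho'(w)J(w+\beta',v+\beta')-J(w,v+\beta')\big]dy,$$
where the sums run over $y_0<y<y_0+\zeta$.

Multiply by $\mu'(v)$ and sum over a $\beta'$-orbit. By (10), the first term becomes the sum of $\psi\mu$ over the corresponding $\beta$-orbit. In the last term replace $v$ by $v-\beta'$ and use (1). The bracket becomes $L(w,v)$, which proves (6). ∎

### C. The determinant

*Proof of C3.* Suppose $O$ has two orbits, and put $\omega=\mu_+[1]\mu_-[\chi]-\mu_+[\chi]\mu_-[1]$. We compute $\omega$ from the identity
$$\sum_{v,w\in O_+}\frac{\mu(v)}{\mu(w-\beta)}\,[\rho(w)-\rho(v)]\cot\pi(w-v)=\frac1\pi\sum_{w\in O_+}\frac{d\log\rho}{dw},\tag{12}$$
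in which the diagonal terms are read as limits. Those terms give the right side. By (1), the remaining terms are
$$\Big[\frac{\mu(v)}{\mu(w)}-\frac{\mu(v-\beta)}{\mu(w-\beta)}\Big]\cot\pi(w-v),$$
and they cancel on shifting both variables by $\beta$.

On the honeycomb lattice $1/\mu(w-\beta)=\mu(-w)$. So (12) reads $-2\omega=2q\cot(\pi/6)$, and $\omega=-\sqrt3\,q$.

On the square lattice, (1) gives $\sum G(v)\mu(v)=\sum\rho(v)G(v-\beta)\mu(v)$ over any orbit, for any function $G$. Taking $G=1$ and $G=\sin2\pi(v+\beta)$ yields, on each orbit,
$$\mu[\chi^2]=\mu[1]-2\cot\pi\phi\;\mu[\chi],\tag{13}$$
$$2\,\mu[\sin\pi(v+\phi)\sin\pi(v+\beta)]=-\sin\pi\phi\;\mu[\chi].\tag{14}$$
We also have $1/\mu(w-\beta)=\mu(w-\phi)\sin^2\pi w$ from (2), and
$$[\rho(w)-\rho(v)]\cot\pi(w-v)=-\sin^2\pi\phi\,\big[2\cot\pi\phi+\chi(w)+\chi(v)\big]\big[1+\chi(w)\chi(v)\big].$$
Summing over $v$ with (13) turns the left side of (12) into
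$$-\sum_{w\in O_+}\mu(w-\phi)\Big(2\sin\pi\phi\,\sin\pi w\,\sin\pi(w+\phi)\,\mu_+[1]+\sin^2\pi\phi\;\mu_+[\chi]\Big).$$
Since $O_+-\phi=O_-$, Eq. (14) shows that this equals $\omega\sin^2\pi\phi$. The right side of (12) is $q[\cot(-\pi/4)-\cot(\pi/4)]=-2q$. Hence $\omega=-2q/\sin^2\pi\phi$.

By (6), $\omega=D\,\omega'\det W$. This proves C3 at all rationals on the honeycomb lattice, and at those with even denominator on the square lattice. These are dense, so continuity completes the proof. ∎

## V. FIXED POINT AND ENERGY SCALING

Let $T$ be the matrix with columns $(p_i(0),q_i(0))$. Then $g=TN^{\mathsf T}T^{-1}$ carries $\phi_i(l)$ to $\phi_i(l+1)$. On the square lattice it preserves the parity of denominators, so its lower left entry is even.

The boundaries converge to a fixed point $\phi_*$ of $g$, at which $c\beta+d$ is the eigenvalue $\zeta$ of $N$. Since $\zeta$ is irrational, $c\ne0$. Replacing $\phi$ by $-\phi$ if necessary, we take $c>0$.

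### A. The trace

Set $\phi=\phi'=\phi_*$. A map $\psi\mapsto\psi(x_0)\ell$ with $\ell\in\mathcal V$ has trace $\ell(x_0)$. Hence (11) gives
$$\operatorname{tr}W=\theta\sum_{1\le j<y_0+\zeta}F(jA)+\frac1{2ic}\int_\Gamma F\,L(w,x)\,dy .$$
Put $Q=\cot\pi(w-x-\beta)-\theta\cot\pi w$. By (9),
$$F\,L(w,x)=(FQ)(P+B)-(FQ)(P+A).$$
The product $FQ$ decays at infinity. On the square lattice this is because $Q=O(e^{-2\pi(1-1/\zeta)|\tau|/c})$. The integral is therefore a sum of residues between $\Gamma+A$ and $\Gamma+B$.

The residues of $\theta\cot\pi w$ cancel the finite sum. The remaining poles lie in
$$Z=\{P:\ w(P)-x(P)\equiv\beta\},$$
and they give
$$\operatorname{tr}W=\frac1{1-D/\zeta}\sum_{\substack{P\in Z\\y_0+1<y<y_0+\zeta}}F(P).\tag{15}$$

The set $Z$ contains $A$ and $B$, and it is a coset of $\ker(w-x)$. In each sheet its points are real, with spacing $c/(1-D/\zeta)$. The sum (15) contains one point from each class of $Z$ modulo $B-A$. The number of classes is
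$$(\zeta-1)(1-D/\zeta)=\operatorname{tr}N-1-D=n .$$

For $P\in Z$, Eq. (7) gives $f(P+B-A)=f(P)\,r(w)/r(x+\beta)=f(P)$ unless $w=0$. The exception occurs only at $P=A$. So $f$ is a positive constant on each class other than that of $A$.

*Honeycomb lattice.* Here $y_0>0$, so the class of $A$ is represented by $B$, and it contributes $f(B)=\zeta$. Let $u_j$ be the values of $f$ on the other classes. The reflection $P\mapsto A+B-P$ permutes these classes and inverts $f$. Hence $\prod u_j=1$.

*Square lattice.* Here $y_0<0$, and both $A$ and $A+\eta$ occur in (15). The reflection fixes $A+\eta$, so $f(A+\eta)=1$. By (8), $F(A)=F(A+\eta)=\zeta$. Let $u_j=f(P+\eta)/f(P)$ on the other classes. Translation by $\eta$ permutes them, so again $\prod u_j=1$.

Thus $\operatorname{tr}W=t$, as defined in (4). By C3, $\det W=D\zeta$.

### B. Growth of the modes

*Proof of T2.* Lift a mode repeatedly along $\phi_i(l)$. On the honeycomb lattice, follow each of its two orbits separately. By C2, the moment vectors $M_l=(\mu[1],\mu[\chi])$ satisfy $M_{l+1}=M_lW_l$ for large $l$, with $W_l\to W$.

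We have $\|M_l\|\asymp\mu[1]$. On the honeycomb lattice this holds because $|\chi|\le1$. On the square lattice it follows from (13) and $\mu[\chi]^2\le\mu[1]\mu[\chi^2]$.

We use the Poincaré–Perron theorem for systems [12]: if $W_l\to W$ and $M_l\neq0$ for all $l$, then $\lim\|M_l\|^{1/l}$ exists and is the modulus of an eigenvalue of $W$. The two moduli have product $\zeta$.

By C1, the growth rate on the square lattice is at least $\zeta$. On the honeycomb lattice the product of the two rates is at least $\zeta^2$. In both cases the moduli must differ, and every rate equals the larger one. Since $t>0$, the corresponding eigenvalue is the larger root of (4). By C1 it equals $R_E$, and $R_E\ge\zeta$.

It remains to show independence of the starting butterfly. A hierarchy with rule $N$ is the image of the one starting at $(0/1,1/1)$ under a fixed matrix of the type in Sec. IV, up to the symmetry $\phi\mapsto-\phi$. This matrix multiplies denominators by $(1-\phi')q_1(0)+\phi'q_2(0)$. If $q_1(0)=q_2(0)=1$, it is a symmetry of the spectrum. Otherwise it has $c\neq0$ and the multiplier exceeds $1$. Then C2 and C3 relate the two sequences of moments by bounded matrices with bounded inverses, so their rates agree.

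Finally, the arithmetic–geometric mean inequality gives $\sum u_j\ge n-\kappa$, with equality exactly when all $u_j=1$. Substituting $n=(\zeta-1)(1-D/\zeta)$ in (4) gives (5). ∎

## VI. PENTAGONAL, DIAMOND, GOLDEN AND SILVER HIERARCHIES

*Proof of T1.* We use $R_E>t$ when $D=-1$. When $D=1$ we use $R_E\ge t-1$, which follows from $R_E\ge\zeta$.

### A. Square lattice

Modulo 2, a rule is the identity or $\left(\begin{smallmatrix}0&1\\1&0\end{smallmatrix}\right)$, so its trace is even. Trace 2 would force two positive even off-diagonal entries and determinant at most $-3$, which is impossible.

At trace 4, the diagonal $(2,2)$ requires off-diagonal product 3 or 5. The diagonal $(3,1)$ requires both off-diagonal entries to be 2. These are the three square-lattice rules named in Table I.

*Trace at least 6.* If $D=1$, then $\zeta\ge3+2\sqrt2$, and (5) gives $R_E\ge3\zeta-2>15$. If $D=-1$, then $\zeta\ge3+\sqrt{10}$, and
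$$R_E>\frac{(\zeta-1)(3\zeta+1)}{\zeta+1}>14.$$

*Diamond rule.* Here $n=2$, so there are no $u_j$. Thus $t=2\zeta/(1-1/\zeta)=5+3\sqrt3$, and (4) gives the tabulated value.

*Pentagonal rule.* Starting from $(0/1,1/1)$ we have $g=\left(\begin{smallmatrix}1&1\\4&3\end{smallmatrix}\right)$, so $(a,b,c,d)=(1,2,2,3)$ and $n=4$. Then $w-x=y(1+1/\zeta)/2$, and $(\zeta-1)(1+1/\zeta)=4$. Therefore
$$\ker(w-x)=\tfrac{\zeta-1}2\,\mathbb Z\times\mathbb Z/2,\qquad B-A=(\zeta-1,0).$$
The quotient is $(\mathbb Z/2)^2$, so the reflection $P\mapsto A+B-P$ fixes every class. By (7), $f=1$ on all classes other than that of $A$. Hence $u_1=u_2=1$ and
$$t=\frac{2\zeta+2}{1+1/\zeta}=2\zeta,\qquad R_E=\zeta+\sqrt{\zeta^2+\zeta}.$$
With $\zeta=2+\sqrt5$ this is the tabulated value.

*Golden rule.* With the same start, and after $\phi\mapsto-\phi$, we have $g=\left(\begin{smallmatrix}-1&-2\\2&5\end{smallmatrix}\right)$. So $c=1$ and $f=S^{-2}$. The classes are represented by $y_j=1+j(\zeta-1)/4$ for $0\le j\le3$.

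Reflection gives $f(y_1)f(y_3)=1$, so the two numbers $u_j$ are $f(y_3)^{\pm2}$. By (A3), $\log f$ is concave on $[y_2,\zeta]$. Its values at the endpoints are $0$ and $\log\zeta$, and $y_3$ is the midpoint. Hence $f(y_3)^2\ge\zeta$, and
$$R_E>t\ge\frac{3\zeta+1/\zeta}{1+1/\zeta}=6+2\sqrt5>10.4 .$$

### B. Honeycomb lattice

The only rule of trace 2 is the silver rule. It has $D=-1$ and $n=2$, so its single $u_j$ equals $1$. Thus $t=(\zeta+1)/(1+1/\zeta)=1+\sqrt2$.

The only rule of trace 3 with $D=1$ is the golden rule. It has $n=1$, so $t=\zeta/(1-1/\zeta)=2+\sqrt5$. Equation (4) gives the tabulated values for both rules.

Every other rule with $D=1$ has $\zeta\ge2+\sqrt3$, so $R_E\ge2\zeta-2>5$. Every other rule with $D=-1$ has $\zeta\ge(3+\sqrt{13})/2$, so
$$R_E>\frac{(\zeta-1)(2\zeta+1)}{\zeta+1}>4.\qquad∎$$

For comparison, the diamond rule on the honeycomb lattice has $n=2$ and $t=3+2\sqrt3$. This gives $R_E=\frac12\big(3+2\sqrt3+\sqrt{13+8\sqrt3}\big)=5.823\ldots$

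## VII. CONCLUSIONS AND OPEN QUESTIONS

The prominence of the diamond mean comes from parity. On the square lattice a single central band occurs only at odd denominators. This forces the trace of a rule to be even, and $2+\sqrt3$ is then the smallest available eigenvalue. Graphene has no such restriction, and there the silver and golden means come first.

The energy ratio carries more information than $\zeta$. The pentagonal and golden rules have the same flux and Chern ratios, but different $R_E$. For the pentagonal rule, reflection fixes all four classes in (15), which forces equality in (5) and places it ahead of the diamond.

Our results concern central hierarchies generated by a repeated rule. We have determined the exponential rate at which their heights shrink, and have not proved convergence of the rescaled butterflies. It remains open whether the pentagonal hierarchy is also optimal, per generation, among nestings whose rule changes from step to step. The ranking of off-center hierarchies is open as well.

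## APPENDIX: THE DOUBLE SINE FUNCTION

We use the following standard facts [8,13,14]. The double sine function $S(z)$ with periods $1$ and $\zeta>0$ is meromorphic in $z$ and real on the real axis. It depends analytically on $\zeta$, and it satisfies
$$S(z+1)=\frac{S(z)}{2\sin(\pi z/\zeta)},\qquad S(z+\zeta)=\frac{S(z)}{2\sin\pi z},\qquad S(z)S(1+\zeta-z)=1.\tag{A1}$$
Its zeros are at $-j-k\zeta$ and its poles are at $1+\zeta+j+k\zeta$, for integers $j,k\ge0$. The zero at $0$ is simple.

As $|\operatorname{Im}z|\to\infty$ with $\operatorname{Re}z=O(|\operatorname{Im}z|)$,
$$|S(z)|\asymp\exp\Big[-\frac{\pi|\operatorname{Im}z|}\zeta\Big(\operatorname{Re}z-\frac{1+\zeta}2\Big)\Big],\tag{A2}$$
locally uniformly in $\zeta$. The estimate in vertical strips extends to such sectors by iterating (A1).

For real $z$ with $|z|<(1+\zeta)/2$,
$$\log S\Big(\frac{1+\zeta}2+z\Big)=\int_0^\infty\Big(\frac{\sinh2z\xi}{2\sinh\xi\,\sinh\zeta\xi}-\frac z{\zeta\xi}\Big)\frac{d\xi}\xi.\tag{A3}$$
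Differentiating twice shows that the left side is convex for $z\ge0$.
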